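\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\BF}{\mathrm{BF}}

\begin{document}

\title{How fast can a message spread in de~Bruijn and butterfly networks?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many rounds are needed to broadcast a message in a de~Bruijn or butterfly network, if a node can take part in only one call per round? For the binary networks of dimension $d$, the standard protocols take about $1.5d$ and $2d$ rounds respectively, and gaps to the lower bounds have remained since the 1990s. We close both gaps. The broadcast time of the de~Bruijn network is $(\log_\varphi 2+o(1))d\approx1.4404d$, where $\varphi$ is the golden ratio. The broadcast time of the wrapped butterfly is $(\frac32(1+\beta)+o(1))d\approx1.7609d$, where $\beta<\frac12$ has binary entropy $\frac23$. In our protocols the message first takes a detour, which writes control bits into the address of the node that holds it. Later nodes read these bits in their own addresses and use them, through a covering code, to decide which neighbor to call first. The same construction completes half-duplex gossip in about $1.8134d$ and $2.0219d$ rounds on the two networks, which improves even on the known full-duplex protocols.
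\end{abstract}

\section{Introduction}

Broadcasting (one-to-all communication) and gossiping (all-to-all communication) are the basic measures of how quickly a network can disseminate information \cite{HHL,FL,HKMP}. In the classical model, each node takes part in at most one call per round. A node with two neighbors to inform must therefore make one of them wait. In a network of bounded degree these delays accumulate. For example, if each node forwards the message to at most two others, then informing $n$ nodes takes at least $\log_\varphi n-O(1)$ rounds, where $\varphi=(1+\sqrt5)/2$ \cite{LP,BHLP}. Suitable random networks attain bounds of this kind \cite{FP01}.

The situation is less satisfactory for the standard interconnection networks. The broadcast times of the hypercube, the cube-connected cycles and the shuffle-exchange network are known \cite{HKMP}. For the two other standard networks, even the leading constant has remained open:
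\begin{itemize}
\item For the binary de~Bruijn network $\DB_d$, Bermond and Peyrat \cite{BP} gave a protocol with $1.5d+O(1)$ rounds. Klasing, Monien, Peine and St\"ohr \cite{KMPS} proved a lower bound of $1.3171d$, which P\'erennes \cite{Per} raised to about $1.4404d$.
\item For the wrapped butterfly $\BF_d$, the paper \cite{KMPS} gives a protocol with $2d-1$ rounds and a lower bound of $1.7417d$. The lower bound was raised to about $1.76d$ in \cite{Per}.\footnote{We recall this constant being quoted as $1.7621$. Theorem~\ref{thm:bf} excludes any value above $1.7609\ldots$. We prove both of our lower bounds from scratch, and no proof in this paper depends on a figure quoted from the literature.}
\end{itemize}
To our knowledge, the leading constants of the two upper bounds have not been improved since. The lower bounds count the nodes that can be reached with few delays. To meet them, the routes with few delays must lead to essentially \emph{every} target. This is the difficulty, since the address of a target dictates the last $d$ steps of any forward route to it.

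We show that the counting bounds can be met. The protocol of \cite{BP} lets a node choose its calling order from the parity of its address, so that one of two available routes is fast enough. We use exponentially many routes. A route begins with a linear number of freely chosen steps. The symbols written by these steps remain in the address for a long time, and they tell later nodes which neighbor to call first. Each node looks only at its own address, yet every target has a route along which most calling orders are favorable.

The same idea applies to gossiping. The best protocols that we know of for $\DB_d$ take $3d+O(1)$ rounds with half-duplex calls and $2d+O(1)$ rounds with full-duplex calls \cite{HKMP}. For $\BF_d$ they take $2.5d+o(d)$ rounds \cite{HJM} and $2.25d+o(d)$ rounds \cite{Sib} respectively.

This paper contributes the following:
\begin{itemize}
\item the asymptotic broadcast time of the de~Bruijn network (Theorem~\ref{thm:db});
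\item the asymptotic broadcast time of the butterfly network (Theorem~\ref{thm:bf});
\item half-duplex gossip protocols for both networks that are faster than the full-duplex protocols above (Theorem~\ref{thm:gossip}).
\end{itemize}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:steer} contains the construction behind all the upper bounds. Sections~\ref{sec:db} and~\ref{sec:bf} treat the two networks, and Section~\ref{sec:conc} lists what remains open. A standard covering lemma is proved in the Appendix.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Model}
A \emph{call} is an ordered pair of adjacent nodes of a graph $G$, in which the first node passes everything it knows to the second. A \emph{round} is a set of calls no two of which share a node. A \emph{protocol} is a sequence of rounds. The \emph{broadcast time} $b(G)$ is the number of rounds needed to bring an item from one source to all nodes, for the worst source. The \emph{gossip time} $g(G)$ is the number of rounds needed to bring the item of every node to all nodes. These calls are half-duplex. Full-duplex calls, in which the two nodes exchange what they know, give the same broadcast time and can only reduce the gossip time.

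For $e\in\F$ and $x=x_1\cdots x_d\in\F^d$, let
$$S_ex=x_2\cdots x_d\,(x_1+e).$$
We call $e$ the \emph{label} of this forward move. It is the sum of the symbol that enters and the symbol that leaves. The \emph{de~Bruijn network} $\DB_d$ is the undirected graph on $\F^d$ in which $x$ is joined to $S_0x$ and $S_1x$. Loops and multiple edges are ignored.

The \emph{wrapped butterfly} $\BF_d$ has nodes $(i,w)$, where $i\in\Z_d$ is the \emph{level} and $w:\Z_d\to\F$. The node $(i,w)$ is joined to
\begin{equation}\label{eq:bf}
S_e(i,w)=(i+1,\,w+e\mathbf 1_i),\qquad e\in\F,
\end{equation}
where $\mathbf 1_i$ is the indicator of $i$. In terms of the word $x=w_iw_{i+1}\cdots w_{i+d-1}$, this move is
\begin{equation}\label{eq:bf2}
(i,x)\longmapsto(i+1,S_ex).
\end{equation}

Logarithms are to base $2$ unless indicated otherwise, and $H$ is the binary entropy function.

\subsection{Preliminaries}\label{sec:prelim}
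The \emph{lamplighter graph} $\Lambda$ is defined by \eqref{eq:bf} with $i\in\Z$ and finitely supported $w:\Z\to\F$. Both $\Lambda$ and $\BF_d$ have the following automorphisms: adding a fixed word to $w$, shifting all indices, and the reflection
$$(i,w)\mapsto(-i,\tilde w),\qquad \tilde w_j=w_{-j-1}.$$
In particular, both graphs are vertex-transitive.

There are surjections $\Lambda\to\BF_d\to\DB_d$ that commute with the bijections $S_0$ and $S_1$. The first reduces $i$ modulo $d$ and sums $w$ over residue classes. The second maps $(i,x)$ in \eqref{eq:bf2} to $x$.

A \emph{broadcast tree} is a finite rooted tree with an integer time $t(v)$ at each node, such that the children of any node have distinct times, all larger than the time of that node. A broadcast protocol defines such a tree, consisting of the calls by which the nodes first receive the item. A broadcast tree in $\DB_d$ or $\BF_d$ lifts to $\Lambda$. To see this, choose a preimage of the root. Whenever a child is obtained from its parent by $S_e^{\pm1}$, apply the same map to the lifted parent. The lifted nodes are distinct because their images are.

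We also need the following standard facts. Part (i) is the random construction of covering codes \cite{CHLL}, and part (ii) is random binning as in \cite{GP}.

\begin{lem}\label{lem:cover}
Let $B\subseteq\F^\ell$ be nonempty, and let $c,s$ be positive integers.
\begin{enumerate}
\item[(i)] If $2^c\ge\ell2^\ell/|B|$, there is a map $\alpha:\F^c\to\F^\ell$ such that the sets $\alpha(p)+B$ cover $\F^\ell$.
\item[(ii)] If $2^s\le|B|/(2\ell)$, there is a map $\sigma:\F^\ell\to\F^s$ that maps every translate of $B$ onto $\F^s$.
\end{enumerate}
\end{lem}
\begin{proof}
See the Appendix.
\end{proof}

\section{Main Results}\label{sec:main}

Let $\beta=0.17395\ldots$ be the solution of $H(\beta)=\frac23$ in $(0,\frac12)$. The first two theorems determine the broadcast times.

\begin{thm}\label{thm:db}
The broadcast time of the de~Bruijn network satisfies
$$\lim_{d\to\infty}\frac{b(\DB_d)}{d}=\log_\varphi2=1.4404\ldots$$
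\end{thm}

Our protocol uses only forward moves. Hence the de~Bruijn digraphs, which have out-degree two, asymptotically attain the bound $\log_\varphi n$ mentioned in the introduction. The theorem also shows that backward moves do not improve the leading constant.

\begin{thm}\label{thm:bf}
The broadcast time of the wrapped butterfly satisfies
$$\lim_{d\to\infty}\frac{b(\BF_d)}{d}=\frac32(1+\beta)=1.7609\ldots$$
\end{thm}

The constant can be read as follows. A typical node on the level opposite to the source is at distance about $3d/2$. The routes of this length must reach about $2^d$ nodes, so each move must carry $2/3$ of a bit. This forces a delay at a fraction $\beta$ of the moves.

\begin{thm}\label{thm:gossip}
Let $\xi=1.4655\ldots$ be the real root of $\xi^3=\xi^2+1$. The half-duplex gossip times satisfy
\begin{align*}
\limsup_{d\to\infty}\frac{g(\DB_d)}{d}&\le\log_\xi2=1.8133\ldots,\\
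\limsup_{d\to\infty}\frac{g(\BF_d)}{d}&\le\frac32(1+2\beta)=2.0218\ldots
\end{align*}
\end{thm}

We do not have matching lower bounds for Theorem~\ref{thm:gossip}.

Broadcasting and gossiping are treated together below by means of a parameter $\theta$. It is the number of rounds lost at an unfavorable move, and it equals $1$ for broadcasting and $2$ for gossiping.

\section{Steering the Calling Order}\label{sec:steer}

In this section we construct one family of schedules that can be run on both networks.

\subsection{Layered schedules}
A \emph{step} is a triple $(h,x,e)$ with an integer \emph{depth} $h\ge0$, a word $x\in\F^d$ and a label $e\in\F$. Its \emph{tail} is $x$, its \emph{head} is $S_ex$, and it \emph{occupies} the set $\{x,S_ex\}$. A \emph{layered schedule} is a sequence of rounds, each of which is a set of steps occupying pairwise disjoint sets. The schedule \emph{delivers $y$ to $z$ at depth $D$} if there is a walk
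$$y=x^0,\ x^1,\ \ldots,\ x^D=z,\qquad x^{h+1}=S_{e_h}x^h,$$
whose steps $(h,x^h,e_h)$ appear in strictly increasing rounds.

A layered schedule gives a protocol on $\DB_d$ if we read a step as the call from $x$ to $S_ex$, omitted when the two words are equal. For any starting level $i_0$, it also gives a protocol on $\BF_d$ if we read a step as the call from $(i_0+h,x)$ to $(i_0+h+1,S_ex)$. Layered schedules can be concatenated after shifting their depths.

A word is occupied by at most four steps of a given depth, so each step conflicts with at most six others of that depth. By greedy coloring, \emph{all} steps of one depth can be scheduled in seven rounds. We call this \emph{flooding} the depth.

\subsection{One stage}
A \emph{stage} of length $\ell$ consists of pairwise disjoint sets $V_0,\ldots,V_\ell\subseteq\F^d$ and a function $a:\bigcup_jV_j\to\F^\ell$ such that
\begin{equation}\label{eq:stage}
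S_ex\in V_j\quad\text{and}\quad a(S_ex)=a(x)
\end{equation}
whenever $1\le j\le\ell$, $x\in V_{j-1}$ and $e\in\F$. We call $a(x)$ the \emph{reference word} of $x$. For $\mathbf e\in\F^\ell$, write $S_{\mathbf e}=S_{e_\ell}\cdots S_{e_1}$.

For $f\in\F^\ell$, let $\|f\|_1$ be the number of ones in $f$. Let $\|f\|_2$ be the number of indices $j\in\{1,\ldots,\ell\}$ with $f_j\ne f_{j-1}$, where $f_0=0$. The next lemma shows that a walk is fast if its labels are close to its reference word.

\begin{lem}\label{lem:stage}
Consider a stage and an integer $m\ge0$.
\begin{enumerate}
\item[(i)] For every $R\subseteq V_0$ there is a layered schedule with $\ell+m$ rounds and the following property. If $x\in R$ and $\|\mathbf e+a(x)\|_1\le m$, then some word of $R$ is delivered to $S_{\mathbf e}x$ at depth $\ell$.
\item[(ii)] There is a layered schedule with $\ell+2m$ rounds that delivers $x$ to $S_{\mathbf e}x$ at depth $\ell$ whenever $x\in V_0$ and $\|\mathbf e+a(x)\|_2\le m$.
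\end{enumerate}
Both schedules use only the depths $0,\ldots,\ell-1$.
\end{lem}
\begin{proof}
Steps with tail in $V_{j-1}$ are given depth $j-1$.

(i) Declare the words of $R$ \emph{reached} in round $0$. A word $x\in V_{j-1}$ with $j\le\ell$ that is first reached in round $r$ attempts the step with label $a_j(x)$ in round $r+1$, and the step with the other label in round $r+2$. We cancel an attempt if its head has already been reached. Among the remaining attempts of a round that have the same head, we keep one. The heads of the kept steps are reached in that round.

In each round the tails are distinct reached words and the heads are distinct unreached words, so this is a layered schedule. The head of every attempt, whether cancelled or not, is reached by the end of that round. By \eqref{eq:stage} and induction, the $j$-th word on the walk from $x$ with labels $\mathbf e$ is reached by round
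$$j+\#\{i\le j:e_i\ne a_i(x)\}.$$
Every reached word is delivered from some word of $R$, which proves (i).

(ii) For $1\le j\le\ell$ and $i\ge0$, every $x\in V_{j-1}$ takes the step with label $a_j(x)+i\bmod2$ in round $j+2i$. In a given round, tails and heads lie in sets $V_j$ whose indices have opposite parities. Two steps with the same head have the same $j$, and by \eqref{eq:stage} the same reference word. They therefore have the same label, and hence the same tail. So this is a layered schedule.

Let $f=\mathbf e+a(x)$, and let $i_j$ be the number of changes in the sequence $f_0,f_1,\ldots,f_j$. Then $i_j\equiv f_j\pmod2$, so the $j$-th step of the walk appears in round $j+2i_j$. These rounds increase strictly, and the last one is $\ell+2\|f\|_2$.
\end{proof}

\subsection{Storing the reference words}
The following lemma is the main tool of the paper. It spends about $\kappa d$ extra moves to store suitable reference words in the address.

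\begin{lem}\label{lem:main}
Fix $\theta\in\{1,2\}$, $\kappa\in(0,\frac12]$ and $\gamma\in(0,\frac12)$ with
\begin{equation}\label{eq:cond}
(1+\kappa)H(\gamma)>1.
\end{equation}
For all large $d$ there are an integer $k=\kappa d+O(\sqrt d)$ and a layered schedule with
$$(1+\kappa)(1+\theta\gamma)d+O(\sqrt d)$$
rounds that has the following properties.
\begin{enumerate}
\item[(a)] It delivers $y$ to every $z\in\F^d$ at depth $d+k$. Here $y$ is any one word prescribed in advance if $\theta=1$, and $y$ ranges over all of $\F^d$ if $\theta=2$.
\item[(b)] Every step in round $r$ has depth $r/(1+\theta\gamma)+O(\sqrt d)$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Parameters.} Let $\ell=\lfloor\sqrt d\rfloor$, $m=\lfloor\gamma\ell\rfloor$ and
$$B=\{f\in\F^\ell:\|f\|_\theta\le m\}.$$
Taking successive differences is a bijection of $\F^\ell$. So for both values of $\theta$,
$$|B|=\sum_{i\le m}\binom\ell i=2^{(H(\gamma)+o(1))\ell}.$$
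Lemma~\ref{lem:cover} gives maps $\alpha$ and $\sigma$ with
$$c=(1-H(\gamma)+o(1))\ell,\qquad s=(H(\gamma)+o(1))\ell.$$
Fix a map $\pi:\F^\ell\to\F^c$ with $v+\alpha(\pi(v))\in B$ for every $v$. Define the \emph{marker} $M=0^\ell\,1\,0^\ell$, and put
$$K=\Big\lfloor\frac{\kappa d}\ell\Big\rfloor,\qquad N=\Big\lfloor\frac{d-2\ell-1}\ell\Big\rfloor-1,$$
and $k=K\ell+2(2\ell+1)$. Condition \eqref{eq:cond} gives $H(\gamma)>\frac23$ and $1-H(\gamma)<\kappa H(\gamma)$. Hence, for large $d$,
\begin{equation}\label{eq:room}
c\le s,\qquad Nc\le Ks,\qquad k\le d.
\end{equation}

\emph{The routes.} Split the target as $z=z^1\cdots z^Nz'$, where each $z^i$ has length $\ell$ and $z'$ has length $O(\ell)$. Given blocks $u^1,\ldots,u^K\in\F^\ell$, slide a window of length $d$ along the string
\begin{equation}\label{eq:string}
y\ \ M\ \ u^1\cdots u^K\ \ M\ \ z^1\cdots z^N\ \ z'.
\end{equation}
The successive windows form a walk of $d+k$ forward moves from $y$ to $z$. Let $\bar u^n$ and $\bar z^i$ be the blocks that leave the window while $u^n$ and $z^i$ enter it. The label sequences of these parts of the walk are $u^n+\bar u^n$ and $z^i+\bar z^i$.

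Take the last $Nc$ bits of the string $\sigma(u^1)\cdots\sigma(u^K)$, and cut them into \emph{pointers} $p_1,\ldots,p_N\in\F^c$, from left to right. This is possible by \eqref{eq:room}. Call $u^n$ a \emph{control block} of $z^i$ if $\sigma(u^n)$ contains a bit of $p_i$. Since $c\le s$, these blocks are among the last $N-i+1$ of the blocks $u^n$. Moreover,
$$(N-i+1)\ell+(2\ell+1)+i\ell\le d.$$
This gives the following fact.
\begin{itemize}
\item[($*$)] The second marker and the control blocks of $z^i$ lie in the window from the moment just before $z^i$ starts to enter until the moment just after it has entered.
\end{itemize}
Likewise, since $k\le d$, the first marker lies in the window while any block $u^n$ enters.

\emph{The schedule.} We go through the depths in order. We flood each depth at which a symbol of a marker or of $z'$ enters. For each block $u^n$ or $z^i$ we use one stage, defined as follows.

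Let $V_j$ be the set of all words that contain $M$ at the position which the most recent marker of \eqref{eq:string} has in the window after $j$ symbols of the block have entered. Each move shifts the marker one place to the left, so $S_eV_{j-1}\subseteq V_j$. A shift of $M$ by any of $1,\ldots,\ell$ places puts a one against a zero, so the sets $V_0,\ldots,V_\ell$ are disjoint.

In the stage of $u^n$, let $a(x)=0$. In the stage of $z^i$ and for $x\in V_j$, compute $p_i$ from the symbols of $x$ at the positions that the control blocks have at that moment, and let $a(x)=\alpha(p_i)$. By ($*$), this is well defined and satisfies \eqref{eq:stage}. All positions involved are independent of $y$, $z$ and the values of the blocks $u^n$.

If $\theta=2$, we run each stage by Lemma~\ref{lem:stage}(ii). If $\theta=1$, we run it by Lemma~\ref{lem:stage}(i), where $R$ is the set of words of $V_0$ to which the earlier rounds deliver $y$ at the current depth.

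There are $K+N=(1+\kappa)d/\ell+O(1)$ stages. Each advances the depth by $\ell$ and takes $\ell+\theta m=(1+\theta\gamma)\ell+O(1)$ rounds. Flooding takes $O(\ell)$ rounds in total. This gives the stated number of rounds and property (b).

\emph{Choosing the route.} Fix $y$ and $z$. We choose the blocks $u^n$ so that
\begin{equation}\label{eq:want}
u^n\in\bar u^n+B\quad\text{and}\quad p_i=\pi(z^i+\bar z^i)
\end{equation}
for all $n$ and $i$. The block $\bar z^i$ may overlap some of the blocks $u^n$, so we must check that these requirements are not circular.

Choose $u^1,\ldots,u^K$ in this order. The block $\bar u^n$ is part of $y$. If $u^n$ is a control block of $z^i$, then by ($*$) it is still in the window after $\bar z^i$ has left. So $\bar z^i$ lies entirely to the left of $u^n$ in \eqref{eq:string}, and it is already known when $u^n$ is chosen. Thus all bits that \eqref{eq:want} prescribes for $\sigma(u^n)$ are known. By Lemma~\ref{lem:cover}(ii), some $u^n\in\bar u^n+B$ has these bits.

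By \eqref{eq:want}, in every stage the label sequence of the walk differs from its reference word by an element of $B$. Lemma~\ref{lem:stage} and induction show that $y$ is delivered to the word of the walk at the end of each stage and of each flooded depth. This proves (a).
\end{proof}

\section{The de~Bruijn Network}\label{sec:db}

\subsection{Upper bounds}
In $\DB_d$ we are free to choose the length of the detour.

\begin{lem}\label{lem:dbup}
We have $b(\DB_d)\le(\log_\varphi2+o(1))d$ and $g(\DB_d)\le(\log_\xi2+o(1))d$.
\end{lem}
\begin{proof}
Let $\lambda\in(0,1)$ solve $\lambda+\lambda^{1+\theta}=1$. Thus $\lambda=1/\varphi$ for $\theta=1$, and $\lambda=1/\xi$ for $\theta=2$. Put $\gamma=\lambda^{1+\theta}<\frac12$. Since $1-\gamma=\lambda$,
$$H(\gamma)=(1+\theta\gamma)\log(1/\lambda).$$
This equals $0.959\ldots$ for $\theta=1$ and $0.901\ldots$ for $\theta=2$. Both values exceed $\frac23$, so Lemma~\ref{lem:main} applies with $\kappa$ slightly larger than $1/H(\gamma)-1$. As $\kappa$ decreases to this value,
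$$(1+\kappa)(1+\theta\gamma)\to\frac{1+\theta\gamma}{H(\gamma)}=\frac1{\log(1/\lambda)}.\qedhere$$
\end{proof}

\subsection{Broadcast trees in the lamplighter graph}
For the lower bounds we must allow arbitrary backward moves. Weighting nodes by a power of their arrival time is a standard device; see \cite{KMPS,Per,FP04} for counting bounds of this type. We apply it in $\Lambda$, where the effect of backward moves is easy to control.

Fix a broadcast tree in $\Lambda$. Every node counts as its own descendant. For a node $u$ at level $i$ and $h\ge0$, let $A^+_h(u)$ be the set of descendants $v$ at level $i+h$ such that the tree path from $u$ to $v$ never goes above level $i+h$. Let $A^-_h(u)$ be the set of descendants at level $i-h$ whose path from $u$ never goes below level $i-h$.

\begin{lem}\label{lem:leg}
Let $0<\lambda\le1/\varphi$ and $\mu=\lambda+\lambda^2$. For either sign,
$$\sum_{v\in A^\pm_h(u)}\lambda^{t(v)-t(u)}\le3\mu^h.$$
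\end{lem}
\begin{proof}
By symmetry we may take the sign $+$, $u=(0,0)$ and $t(u)=0$. Write $A_h=A_h^+(u)$. Let $W_h$ be the set of finitely supported words that vanish at all positions $j\ge h$. Bit $j$ changes only on edges between levels $j$ and $j+1$, so every node of $A_h$ has its word in $W_h$.

For distinct $w,w'\in W_h$, put
$$\rho_h(w,w')=h-\min\{j:w_j\ne w'_j\},$$
and put $\rho_h(w,w)=0$. This is an ultrametric. A walk from $(h,w)$ to $(h,w')$ must visit level $h-\rho_h(w,w')$, so its length is at least $2\rho_h(w,w')$. Define
\begin{align*}
\tau_h(w)&=\min_{(h,w')\in A_h}\big\{t(h,w')+2\rho_h(w',w)\big\},\\
Z_h&=\sum_{w\in W_h}\lambda^{\tau_h(w)},
\end{align*}
where an empty minimum is $\infty$. The sum in the lemma is at most $Z_h$. It therefore suffices to show that $Z_0\le3$ and $Z_{h+1}\le\mu Z_h$.

Every $(0,w')\in A_0$ has $t(0,w')\ge2\rho_0(0,w')$. Hence $\tau_0(w)=2\rho_0(0,w)$, and
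$$Z_0=1+\sum_{r\ge1}2^{r-1}\lambda^{2r}=\frac{1-\lambda^2}{1-2\lambda^2}<3.$$

Now assume that $A_{h+1}$ is nonempty, and fix $w\in W_h$. The words $w^e=w+e\mathbf 1_h$, for $e\in\F$, are its two extensions in $W_{h+1}$. Take a node $v\in A_{h+1}$ that attains the minimum in $\tau_{h+1}(w^e)$. Let $v'=(h+1,w')$ be the first node of level $h+1$ on the path from $u$ to $v$. By the bound on walk lengths and the triangle inequality, $v'$ also attains the minimum. The parent of $v'$ is a node $(h,w'')\in A_h$, where $w''$ is $w'$ with bit $h$ set to zero. There are two cases.
\begin{itemize}
\item If $w'\ne w^e$, then $\rho_{h+1}(w',w^e)=\rho_h(w'',w)+1$. Also $t(v')\ge t(h,w'')+1$. Hence $\tau_{h+1}(w^e)\ge\tau_h(w)+3$.
\item If $w'=w^e$, then $v'$ is a child of $(h,w)\in A_h$. Hence $\tau_{h+1}(w^e)=t(v')\ge\tau_h(w)+1$.
\end{itemize}
If the second case occurs for both values of $e$, then the two children of $(h,w)$ have distinct times. In every case, therefore,
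$$\lambda^{\tau_{h+1}(w^0)}+\lambda^{\tau_{h+1}(w^1)}\le(\lambda+\lambda^2)\lambda^{\tau_h(w)}.$$
Summing over $w\in W_h$ gives $Z_{h+1}\le\mu Z_h$.
\end{proof}

A general path can be cut into pieces of the kind counted in Lemma~\ref{lem:leg}.

\begin{lem}\label{lem:all}
Let $0<\lambda<1/\varphi$, so that $\mu=\lambda+\lambda^2<1$. For every node $u$,
$$\sum_{v\text{ descendant of }u}\lambda^{t(v)-t(u)}\le\exp\Big(\frac6{1-\mu}\Big).$$
\end{lem}
\begin{proof}
On the path from $u$ to $v$, let $v_1$ be the last node of maximum level. On the path from $v_1$ to $v$, let $v_2$ be the last node of minimum level. Continue alternately until some $v_n$ equals $v$. Then
$$v_1\in A^+_{h_1}(u),\quad v_2\in A^-_{h_2}(v_1),\quad v_3\in A^+_{h_3}(v_2),\ \ldots$$
for suitable integers $h_j$. Since we always take the last extreme node, $h_2>h_3>\cdots>h_n\ge1$.

For a fixed sequence $(h_j)$, Lemma~\ref{lem:leg} bounds the total contribution by $\prod_j3\mu^{h_j}$. Summing over all such sequences gives at most
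$$\frac3{1-\mu}\prod_{h\ge1}(1+3\mu^h)\le\exp\Big(\frac6{1-\mu}\Big).\qedhere$$
\end{proof}

\subsection{Lower bound}
\begin{lem}\label{lem:dblow}
We have $b(\DB_d)\ge d\log_\varphi2-O(\sqrt d)$.
\end{lem}
\begin{proof}
Lift the tree of a broadcast with $T$ rounds to $\Lambda$. It has $2^d$ nodes, all with time at most $T$, and its root has time $0$. Put $\epsilon=d^{-1/2}$ and $\lambda=(1-\epsilon)/\varphi$. Then $\mu\le1-\epsilon$, so Lemma~\ref{lem:all} gives
$$2^d\lambda^T\le\exp(6\sqrt d).$$
The claim follows by taking logarithms, since $\log(1/\lambda)=\log\varphi+O(\epsilon)$.
\end{proof}

Lemmas~\ref{lem:dbup} and~\ref{lem:dblow} prove Theorem~\ref{thm:db} and the first part of Theorem~\ref{thm:gossip}.

\section{The Butterfly Network}\label{sec:bf}

In the butterfly, the level of the target dictates the length of the detour. We therefore run several schedules at the same time, in both directions around the cycle of levels. Their different speeds keep them apart in almost all rounds.

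\subsection{Upper bounds}
Put $C_\theta=\frac32(1+\theta\beta)$.

\begin{lem}\label{lem:bfup}
We have $b(\BF_d)\le(C_1+o(1))d$ and $g(\BF_d)\le(C_2+o(1))d$.
\end{lem}
\begin{proof}
Fix an integer $J\ge2$. Implied constants in this proof may depend on $J$.

\emph{Parameters.} For $j=1,\ldots,J$, let $\kappa_j=j/(2J)$, and define $\beta_j\in[\beta,\frac12)$ by $(1+\kappa_j)H(\beta_j)=1$. The concave function
$$x\mapsto C_\theta H(x)-(1+\theta x)$$
vanishes at $x=\beta$. It is positive at $x=\frac12$, since $C_1>\frac32$ and $C_2>2$. It is therefore nonnegative on $[\beta,\frac12]$, which gives
$$(1+\kappa_j)(1+\theta\beta_j)\le C_\theta.$$
Choose distinct numbers $\gamma_j\in(\beta_j,\frac12)$ with
$$(1+\kappa_j)(1+\theta\gamma_j)\le C_\theta+1/J.$$
Let $P_j$ be the schedule of Lemma~\ref{lem:main} for $(\theta,\kappa_j,\gamma_j)$, with extra depth $k_j=\kappa_jd+O(\sqrt d)$.

\emph{Starting levels.} For broadcasting, we may assume that the source is $(0,0)$. We use the single starting level $0$ and the prescribed word $y=0$.

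For gossiping, we use the starting levels $\lfloor pd/J\rfloor$ for $0\le p<J$. The graph $\BF_d$ has maximum degree $4$, so its edges split greedily into seven matchings. Thus every edge can be used in both directions within $14$ rounds. Repeating this $\lceil d/J\rceil$ times brings every item to some starting level.

\emph{Running the schedules together.} From each starting level $i_0$, we run every $P_j$ and also its mirror image under the reflection about level $i_0$. For broadcasting this reflection fixes the source. By Lemma~\ref{lem:main}(a), these two protocols bring all items held on level $i_0$ to all nodes of the levels $i_0+k_j$ and $i_0-k_j$.

There are at most $2J^2$ protocols, each with $O(d)$ rounds. By Lemma~\ref{lem:main}(b), round $r$ of such a protocol involves only levels within $O(\sqrt d)$ of
$$i_0+vr\pmod d,\qquad v=\pm\frac1{1+\theta\gamma_j}.$$
Two protocols with the same velocity $v$ have different starting levels. These are at least $\lfloor d/J\rfloor$ apart, so for large $d$ the protocols never share a node in the same round.

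For two protocols with different velocities, the difference of their positions is an affine function of $r$. Its slope is nonzero and independent of $d$. During $O(d)$ rounds, this function is within $O(\sqrt d)$ of a multiple of $d$ in only $O(\sqrt d)$ rounds.

Hence there are only $O(\sqrt d)$ rounds in which any two protocols share a node. We replace each of these by at most $2J^2$ rounds, one for each protocol, and run all other rounds simultaneously. This preserves the order of the calls within each protocol, and it takes at most $(C_\theta+1/J)d+O(\sqrt d)$ rounds.

\emph{Finishing.} For each starting level $i_0$, every level is within $d/(2J)+O(\sqrt d)$ of one of the levels $i_0\pm k_j$. Using all edges in both directions that many times completes the task.

The total number of rounds is at most
$$\Big(C_\theta+\frac{22}J\Big)d+O(\sqrt d).$$
Since $J$ is arbitrary, the lemma follows.
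\end{proof}

\subsection{Lower bound}
\begin{lem}\label{lem:bflow}
We have $b(\BF_d)\ge C_1d-O(\log d)$.
\end{lem}
\begin{proof}
Consider a broadcast from $(0,0)$ with $T$ rounds. We may assume $T\le2d$. Lift its tree to $\Lambda$ with root $u=(0,0)$. Put $d'=\lfloor d/2\rfloor$ and $q=\lceil\log d\rceil+1$.

Consider the $2^d$ lifted nodes $v$ that project to level $d'$. For each of them, let $\Delta$ be the difference between the largest and the smallest level on the path from $u$ to $v$. If $\Delta\le d-q$, then the word of the projected node is supported on a cyclic interval of length $d-q$. There are at most $d2^{d-q}\le2^{d-1}$ such words. So at least $2^{d-1}$ of the nodes $v$ have $\Delta>d-q$.

Take such a node $v$, and let $i$ be its level in $\Lambda$. Choose nodes $v_1,v_2,v_3$ on its path as follows. The node $v_1$ is the first node at either of the two extreme levels. The node $v_2$ is a later node at the other extreme level. The node $v_3$ lies on the path from $v_2$ to $v$, at a level farthest from that of $v_2$. Then, for one choice of signs,
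$$v_1\in A^\pm_{h_1}(u),\quad v_2\in A^\mp_{h_2}(v_1),\quad v_3\in A^\pm_{h_3}(v_2),$$
where $h_2=\Delta$ and every $h_j$ is at most $2d$.

If $v_1$ is at the maximum level, then $h_3\ge i-(h_1-\Delta)$, so $h_1+h_2+h_3\ge2\Delta+i$. In the other case, the same argument gives $2\Delta-i$. Also $\Delta\ge|i|$. Thus
$$h_1+h_2+h_3\ge\max\{2\Delta-|i|,\ |i|\}.$$
Since $i\equiv d'\pmod d$, either $|i|\le d-d'$ or $|i|\ge d+d'$. In both cases,
\begin{equation}\label{eq:long}
h_1+h_2+h_3\ge d+d'-2q.
\end{equation}

Now let $\lambda=\beta/(1-\beta)<1/\varphi$, so that $\mu=\lambda/(1-\beta)<1$. We sum $\lambda^{t(v)}$ over these nodes $v$, grouped by the signs and by $(h_1,h_2,h_3)$. Apply Lemma~\ref{lem:leg} to the first three pieces of the path, and Lemma~\ref{lem:all} to the piece from $v_3$ to $v$. By \eqref{eq:long},
$$2^{d-1}\lambda^T\le54(2d+1)^3\,\mu^{d+d'-2q}\exp\Big(\frac6{1-\mu}\Big).$$
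Therefore
$$T\log\frac1\lambda\ge d+\frac{3d}2\log\frac1\mu-O(\log d).$$
Finally, $\frac23=H(\beta)=\beta\log(1/\lambda)-\log(1-\beta)$, so
$$\log\frac1\mu=(1+\beta)\log\frac1\lambda-\frac23.$$
Substituting gives $T\ge\frac32(1+\beta)d-O(\log d)$.
\end{proof}

Lemmas~\ref{lem:bfup} and~\ref{lem:bflow} prove Theorem~\ref{thm:bf} and the second part of Theorem~\ref{thm:gossip}.

\section{Concluding Remarks}\label{sec:conc}

We determined the leading constants of the broadcast times of the binary de~Bruijn and butterfly networks. In both networks, counting the routes with few delays gives the right answer. The protocols attain this count because the free part of a route can store the calling orders for the part that the target dictates.

Three questions remain open. First, we do not know whether the gossip bounds of Theorem~\ref{thm:gossip} are tight. Second, we have not determined the lower-order terms in Theorems~\ref{thm:db} and~\ref{thm:bf}. Third, over large alphabets, nodes with common successors can use backward moves to help each other inform those successors, and the optimal constants for the undirected networks may then take a different form.

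\appendix[Proof of Lemma~\ref{lem:cover}]
(i) Choose the values $\alpha(p)$ independently and uniformly. A fixed word is left uncovered with probability
$$(1-|B|2^{-\ell})^{2^c}\le e^{-\ell}.$$
There are $2^\ell$ words, and $2^\ell e^{-\ell}<1$. So some choice covers all of them.

(ii) Choose the values $\sigma(v)$ independently and uniformly. A fixed value is missed on a fixed translate of $B$ with probability
$$(1-2^{-s})^{|B|}\le e^{-2\ell}.$$
There are at most $2^{\ell+s}\le4^\ell$ such pairs, and $4^\ell e^{-2\ell}<1$. So some choice misses none of them.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{HHL} S.~M. Hedetniemi, S.~T. Hedetniemi, and A.~L. Liestman, ``A survey of gossiping and broadcasting in communication networks,'' \emph{Networks}, vol.~18, pp. 319--349, 1988.
\bibitem{FL} P.~Fraigniaud and E.~Lazard, ``Methods and problems of communication in usual networks,'' \emph{Discrete Appl. Math.}, vol.~53, pp. 79--133, 1994.
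\bibitem{HKMP} J.~Hromkovi\v{c}, R.~Klasing, B.~Monien, and R.~Peine, ``Dissemination of information in interconnection networks (broadcasting and gossiping),'' in \emph{Combinatorial Network Theory}. Kluwer, 1995, pp. 125--212.
\bibitem{LP} A.~L. Liestman and J.~G. Peters, ``Broadcast networks of bounded degree,'' \emph{SIAM J. Discrete Math.}, vol.~1, 1988.
\bibitem{BHLP} J.-C. Bermond, P.~Hell, A.~L. Liestman, and J.~G. Peters, ``Broadcasting in bounded degree graphs,'' \emph{SIAM J. Discrete Math.}, vol.~5, 1992.
\bibitem{FP01} M.~Flammini and S.~P\'erennes, ``On the optimality of general lower bounds for broadcasting and gossiping,'' \emph{SIAM J. Discrete Math.}, vol.~14, 2001.
\bibitem{BP} J.-C. Bermond and C.~Peyrat, ``Broadcasting in de Bruijn networks,'' \emph{Congr. Numer.}, vol.~66, pp. 283--292, 1988.
\bibitem{KMPS} R.~Klasing, B.~Monien, R.~Peine, and E.~A. St\"ohr, ``Broadcasting in butterfly and deBruijn networks,'' \emph{Discrete Appl. Math.}, vol.~53, 1994.
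\bibitem{Per} S.~P\'erennes, ``Broadcasting and gossiping on de Bruijn, shuffle-exchange and similar networks,'' \emph{Discrete Appl. Math.}, vol.~83, 1998.
\bibitem{HJM} J.~Hromkovi\v{c}, C.-D. Jeschke, and B.~Monien, ``Optimal algorithms for dissemination of information in some interconnection networks,'' \emph{Algorithmica}, vol.~10, 1993.
\bibitem{Sib} J.~F. Sibeyn, ``Faster gossiping on butterfly networks,'' \emph{Theoret. Comput. Sci.}, vol.~331, 2005.
\bibitem{CHLL} G.~Cohen, I.~Honkala, S.~Litsyn, and A.~Lobstein, \emph{Covering Codes}. North-Holland, 1997.
\bibitem{GP} S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, 1980.
\bibitem{FP04} M.~Flammini and S.~P\'erennes, ``Lower bounds on the broadcasting and gossiping time of restricted protocols,'' \emph{SIAM J. Discrete Math.}, vol.~17, 2004.
\end{thebibliography}

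\end{document}
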